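\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\tg}{\widetilde{\gamma}_N}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Sym}{Sym}

\title{Uniform in Time Convergence of Gaussian--Stein Variational\\ Gradient Descent for Non-Gaussian Targets}
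\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein variational gradient descent (SVGD) with a bilinear kernel is a deterministic particle method for Gaussian variational inference. Liu, Ghosal, Balasubramanian and Pillai proved that for a Gaussian target the particles stay close to their mean-field limit at all times, and conjectured the same for other targets. We prove the conjecture for every log-concave target with a finite variational objective, assuming neither strong convexity nor smoothness. The rate is the Wasserstein rate of independent Gaussian samples, which is optimal. The result also covers the implemented algorithm, in continuous and discrete time. For general targets the answer depends on the critical point that the mean-field flow approaches. The same rates hold at a nondegenerate local minimizer, and for SVGD this condition is necessary for the parametric rate of the moments, up to a possible exception caused by symmetry. At a degenerate strict minimizer there is still uniform convergence, but it can be logarithmically slow even if the minimizer is global and unique. At a saddle point the conjecture can fail.
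\end{abstract}

\section{Introduction}

Many computations in Bayesian statistics require an approximation of a probability density on $\R^d$ that is specified through a potential $V$,
\[
\rho^*(x)\propto e^{-V(x)}.
\]
Gaussian variational inference (GVI) uses the Gaussian distribution that minimizes $\KL(\,\cdot\parallel\rho^*)$. Its gradient flows and their discretizations are well understood when $V$ is strongly convex and smooth \citep{domke2020,lambert2022,diao2023,chen2023}.

Stein variational gradient descent \citep[SVGD,][]{liuwang2016} approximates $\rho^*$ by $N$ particles that interact through a kernel. When the kernel is bilinear the particles move by affine maps, and SVGD becomes a method for GVI \citep{liuwang2018,galy2021}. \citet{liu2023} call this method Gaussian--SVGD and study it systematically. Write $\zeta_N^{(t)}$ for the empirical measure of the particles and $\rho_t$ for the Gaussian mean-field solution. Three kinds of convergence are of interest:
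\begin{enumerate}[noitemsep,label=(\alph*)]
\item convergence of $\rho_t$ to the GVI solution as $t\to\infty$;
\item convergence of $\zeta_N^{(t)}$ to $\rho_t$ as $N\to\infty$, uniformly in $t$;
\item joint convergence of $\zeta_N^{(t)}$ to the GVI solution, which follows from (a) and (b).
\end{enumerate}
The difficult one is (b), since the general stability estimates for SVGD deteriorate rapidly with time \citep{lu2019,shi2023}. For a Gaussian target and independent Gaussian initial particles, \citet[Theorem 3.7]{liu2023} obtained
\begin{equation}\label{eq:rate}
\sup_{t\ge0}\E\,\W^2(\zeta_N^{(t)},\rho_t)\le Cr_d(N),\qquad
r_d(N):=\begin{cases}N^{-1}\log\log(N+1),&d=1,\\ N^{-1}(\log N)^2,&d=2,\\ N^{-2/d},&d\ge3.\end{cases}
\end{equation}
After their Theorem 4.3 they conjectured uniform in time convergence for non-Gaussian targets, for a particle system driven by exact Gaussian expectations. They also asked for rates of type (c) for the implemented algorithm with log-concave and more general targets.

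The closest later work is that of \citet{bbk2026}. For Gaussian targets they move the supremum in \eqref{eq:rate} inside the expectation, and they bound the squared error of the first two moments by $C/N$, also for non-Gaussian initial laws. They transfer the moment bound to other targets by changing the kernel, using a diffeomorphism that carries the target to a Gaussian. Their results for broader classes of kernels concern time averages and have logarithmic or slower rates.

The bilinear results in both papers rest on a closed equation for the sample mean and covariance. SVGD has no such equation when $V$ is not quadratic. The particles remain an affine image of the initial sample, but their covariance determines the affine map only up to an orthogonal factor. This factor affects the forces, and the mean-field dynamics does not stabilize it. We therefore do not track it. We bound the sampling error simultaneously over a compact set of affine maps that allows every orthogonal factor. The moment equations then close up to an error of order $N^{-1/2}$ that does not grow with time. This leads to the following results, for all four bilinear kernels of \citet{liu2023} unless stated otherwise. Table~\ref{tab} gives a summary.

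\begin{itemize}[leftmargin=0.2in]
\item \textbf{\textit{Mean-field results}:} For log-concave targets the flow converges linearly, and we identify the exact exponent. For strongly log-concave targets our lower bound on it does not involve a smoothness constant, which answers another question of \citet{liu2023} (Theorem~\ref{thm:mf}).
\item \textbf{\textit{Finite-particle results}:} Our main result, Theorem~\ref{thm:main}, extends \eqref{eq:rate} to log-concave targets, with the supremum inside the expectation and a matching lower bound. It covers both SVGD and the system in the conjecture. We also treat discrete time (Theorem~\ref{thm:disc}), and give explicit constants for the Bures--Wasserstein kernel (Theorem~\ref{thm:bw}).
\item \textbf{\textit{General targets}:} The same rates hold when the mean-field flow tends to a nondegenerate local minimizer, which is the generic case (Theorem~\ref{thm:gen}). Theorem~\ref{thm:conv} is a converse. Two examples show that without log-concavity the convergence can be logarithmically slow or can fail (Theorem~\ref{thm:ex}).
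\end{itemize}

\begin{table}[t]
\centering
\caption{Uniform in time error in $\W^2$. Here $\theta_\infty$ is the limit of the mean-field flow. In the last three rows the error is truncated at $1$.}\label{tab}
\small
\begin{tabular}{lll}
\toprule
Setting & Error & Reference\\
\midrule
Gaussian target & $O(r_d(N))$ & \citet{liu2023}\\
Log-concave target & of exact order $r_d(N)$ & Theorem~\ref{thm:main}\\
$\theta_\infty$ a nondegenerate local minimizer & $O(r_d(N))$ & Theorem~\ref{thm:gen}\\
$\theta_\infty$ a strict local minimizer & $O((\log N)^{-a})$, and can be $\ge c(\log N)^{-6}$ & Theorems~\ref{thm:gen}, \ref{thm:ex}\\
$\theta_\infty$ a saddle point & need not tend to $0$ & Theorem~\ref{thm:ex}\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

Let $\Theta=\R^d\times\Sym^+(d)$, where $\Sym^+(d)$ is the set of positive definite matrices. For $\theta=(\mu,\Sigma)\in\Theta$ put $\rho_\theta=\cN(\mu,\Sigma)$ and
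\[
F(\theta)=\KL(\rho_\theta\parallel\rho^*)=\int V\dif\rho_\theta-\tfrac12\log\det\Sigma+\text{const}.
\]
We write $\gamma=\cN(0,I)$, and $\zeta k=\int k\dif\zeta$ for a measure $\zeta$. The Euclidean and Frobenius norms are $|\cdot|$ and the spectral norm is $\|\cdot\|$. Constants $c,C>0$ may depend on $d$, $V$, the kernel and the initializer, but not on $N$ or $t$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
The function $e^{-V}$ is integrable. There is a nondecreasing $\Lambda\ge1$ with $\log\Lambda(R)=o(R^2)$ such that on each ball $\{|x|\le R\}$ we have $|V|\le\Lambda(R)$ and $V(x)+\Lambda(R)|x|^2$ is convex.
\end{assumption}

This is weaker than Assumption B.1 of \citet{liu2023}, which makes $V$ smooth with $V$ and $\nabla^2V$ of polynomial growth. \emph{For a log-concave target it says only that $F$ is finite on $\Theta$.} Indeed, $V$ is then bounded below and $V(x)$ is at most its average over the unit ball around $x$. So finiteness of $F$ gives $|V(x)|\le C_\epsilon e^{\epsilon|x|^2}$ for every $\epsilon>0$. We write $\partial V$ for the subdifferential of the locally semiconvex function $V$. It equals $\{\nabla V\}$ almost everywhere.

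\paragraph*{Bilinear Kernels.}
All kernels have the form $K(x,y)=(x-x_\circ)^\top P(y-x_\circ)+1$, where $x_\circ$ and $P$ are functions of the current mean and covariance $\theta$:
\[
K_1:\ x_\circ=0,\ P=I;\qquad\qquad K_4:\ x_\circ=\mu,\ P=((1-\nu)\Sigma+\nu I)^{-1},\quad \nu\in[0,1].
\]
The case $\nu=1$ is the affine-invariant kernel $K_2$, and $\nu=0$ is the Bures--Wasserstein kernel $K_3$. Let $\zeta$ be a probability measure with moments $\theta$, and let $g$ be a vector field that plays the role of $\nabla V$. The SVGD velocity is
\begin{equation}\label{eq:vel}
\int\bigl[\nabla_yK(x,y)-K(x,y)g(y)\bigr]\zeta(\dif y)
=\Bigl(I-\int g(y)(y-x_\circ)^\top\zeta(\dif y)\Bigr)P(x-x_\circ)-\int g\dif\zeta .
\end{equation}
This affine field depends only on $\theta$ and on the $d\times(d+1)$ matrix $s=\int g(y)(1,y^\top)\zeta(\dif y)$. We denote it by $v[\theta,s]$.

\paragraph*{The Mean-Field Flow.}
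An affine field $w$ with linear part $B$ moves the moments of a measure with velocity $\pi_\theta w:=(w(\mu),B\Sigma+\Sigma B^\top)$. Put $h(y)=\nabla V(y)(1,y^\top)$ and $s(\theta)=\rho_\theta h$. The mean-field solution from $\theta_0\in\Theta$ is $\rho_t=\rho_{\theta_t}$, where
\begin{equation}\label{eq:mf}
\dot\theta_t=f(\theta_t),\qquad f(\theta):=\pi_\theta v[\theta,s(\theta)].
\end{equation}
This is the gradient flow of $F$ in the Gaussian--Stein metric of \citet{liu2023}. It always converges to a critical point $\theta_\infty$ of $F$ (Lemma~\ref{lem:loj}).

\paragraph*{Two Particle Systems.}
Let $N\ge d+1$, let $z_1,\dots,z_N$ be independent with law $\gamma$, and let $\gamma_N$ be their empirical measure. The particles start at $x_i=\mu_0+\Sigma_0^{1/2}z_i$. Let $\hth_t=(\widehat\mu_t,\widehat\Sigma_t)$ be the mean and covariance of $\zeta_N^{(t)}=\frac1N\sum_i\delta_{x_i(t)}$. We consider
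\begin{align}
\dot x_i&=v[\hth_t,\widehat s_t](x_i),\qquad \widehat s_t=\frac1N\sum_{j=1}^N g_j\,(1,x_j^\top),\quad g_j\in\partial V(x_j),\tag{S}\label{S}\\
\dot x_i&=v[\hth_t,s(\hth_t)](x_i).\tag{G}\label{G}
\end{align}
System \eqref{S} is ordinary SVGD with the kernel $K$. It is also the continuous-time form of Algorithm 2 of \citet{liu2023} with the first-order estimator. That algorithm replaces $\nabla V$ by its least-squares affine fit on the particles, which leaves $\widehat s_t$ unchanged. System \eqref{G} uses exact Gaussian expectations, and it is the subject of their conjecture.

If $V$ is not differentiable, \eqref{S} is a differential inclusion whose right side is upper semicontinuous with compact convex values. It therefore has local absolutely continuous solutions \citep[Chapter 2]{aubin1984}, and our results hold for any measurable choice of a maximal solution. A solution of either system continues as long as $\hth_t$ stays in a compact subset of $\Theta$. If it ceases to exist, all errors are set to $+\infty$ from then on.

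\paragraph*{Wasserstein Distances.}
If $AA^\top=\Sigma$ and $A'A'^\top=\Sigma'$, then
\begin{equation}\label{eq:bures}
\W^2(\rho_\theta,\rho_{\theta'})=|\mu-\mu'|^2+\min_{O\in O(d)}|A-A'O|^2,
\end{equation}
and $A^\top A'O$ is symmetric positive definite at the minimum. This distance is comparable to $|\theta-\theta'|$ on compact subsets of $\Theta$. Any two measures with moments $\theta$ and $\theta'$ are at distance at least $\W(\rho_\theta,\rho_{\theta'})$ \citep{gelbrich1990}. Finally,
\begin{equation}\label{eq:iid}
c\,r_d(N)\le\E\,\W^2(\gamma_N,\gamma)\le C\,r_d(N).
\end{equation}
See \citet{bobkov2019} for $d=1$, \citet{caglioti2023}, who sharpen bounds of Ledoux and Talagrand, for $d=2$, and \citet{ledoux2021} for $d\ge3$.

\section{Dynamics of Gaussian--SVGD for Log-Concave Targets}\label{sec:lc}

\subsection{Mean-Field Analysis}

The entropy term of $F$ makes its minimizer nondegenerate even when $V$ is not strongly convex.

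\begin{theorem}[Linear convergence]\label{thm:mf}
Let $V$ be convex. Then $F$ has exactly one critical point $\theta^*=(\mu^*,\Sigma^*)$. It is the global minimizer, and $\nabla^2F(\theta^*)\succ0$. The eigenvalues of $-Df(\theta^*)$ are positive, and if $\lambda_*$ is the smallest one, every solution of \eqref{eq:mf} satisfies
\[
|\theta_t-\theta^*|\le Ce^{-\lambda_*t}.
\]
No larger exponent is valid for all $\theta_0$. If $V$ is $\alpha$-strongly convex, then
\[
\lambda_*\ge\frac{\alpha}{\alpha(1+|\mu^*|^2)+1}\quad\text{for }K_1,\qquad\qquad
\lambda_*\ge\min\{\alpha,1/\nu\}\quad\text{for }K_2,K_3,K_4.
\]
\end{theorem}

Theorem 4.2 of \citet{liu2023} assumes $\alpha I\preceq\nabla^2V\preceq\beta I$ and gives the lower bound $\alpha/(\beta(1+|\mu^*|^2)+1)$ for $K_1$. Thus $\beta$ can be replaced by $\alpha$. For $K_2$ their exponent $\alpha/\max\{\beta,1\}$ improves to $\min\{\alpha,1\}$.

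\subsection{Finite-Particle Systems}

\begin{theorem}[Uniform in time convergence]\label{thm:main}
Let $V$ be convex, and fix any of the kernels $K_1$--$K_4$ and any $\theta_0\in\Theta$. Consider \eqref{S}, or consider \eqref{G} with $V$ of polynomial growth. Almost surely the system exists for all time, and for all $N\ge d+1$,
\begin{equation}\label{eq:main}
\E\Bigl[\sup_{t\ge0}\W^2(\zeta_N^{(t)},\rho_t)\Bigr]\le Cr_d(N),\qquad
\E\Bigl[\sup_{t\ge0}|\hth_t-\theta_t|^2\Bigr]\le\frac CN .
\end{equation}
Conversely, $\E\bigl[\inf_{t\ge0}\W^2(\zeta_N^{(t)},\rho_t)\bigr]\ge c\,r_d(N)$ for all large $N$.
\end{theorem}

Polynomial growth is part of the setting of the conjecture. We use it only on an event of negligible probability. Without it, \eqref{eq:main} holds for \eqref{G} with the errors truncated at $1$, by Theorem~\ref{thm:gen}(i). Theorems~\ref{thm:mf} and~\ref{thm:main} together give convergence of type (c):
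\[
\E\,\W^2(\zeta_N^{(t)},\rho_{\theta^*})\le C\bigl(e^{-2\lambda_*t}+r_d(N)\bigr),\qquad
\E|\hth_t-\theta^*|^2\le C\bigl(e^{-2\lambda_*t}+N^{-1}\bigr).
\]
These bounds apply, for example, to any proper logistic regression posterior with a flat or a Laplace prior. Such posteriors are not strongly log-concave, and the Laplace prior is not smooth.

\paragraph*{Discrete-Time Analysis.}
With step size $\epsilon$, the particles are updated by $x_i\mapsto x_i+\epsilon v(x_i)$, where $v$ is the field in \eqref{S} or \eqref{G}. Let $\theta_0^\epsilon=\theta_0$, and let $\rho_{\theta^\epsilon_{n+1}}$ be the image of $\rho_{\theta^\epsilon_n}$ under $\mathrm{id}+\epsilon v[\theta^\epsilon_n,s(\theta^\epsilon_n)]$.

\begin{theorem}[Discrete-time convergence]\label{thm:disc}
Let $V$ be convex. There are $\epsilon_0,C>0$ such that for both systems, all $\epsilon\le\epsilon_0$ and all $N\ge d+1$, we have $|\theta_n^\epsilon-\theta^*|\le C(1-\epsilon\lambda_*)^n$ and
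\[
\E\Bigl[1\wedge\sup_{n\ge0}\W^2(\zeta_N^{(n)},\rho_{\theta^\epsilon_n})\Bigr]\le Cr_d(N),\qquad
\E\Bigl[1\wedge\sup_{n\ge0}|\hth_n-\theta_n^\epsilon|^2\Bigr]\le\frac CN .
\]
\end{theorem}

The step size need not shrink with $N$, and it leaves no bias in the limit. The discrete-time result of \citet[Theorem 3.10]{liu2023} has an explicit range of step sizes, but needs a centered Gaussian target whose covariance commutes with the initial one. The truncation above cannot be dropped. For $K_2$ and $V(x)=x^2/2$ the sample variance follows $u\mapsto(1+\epsilon-\epsilon u)^2u$, and it diverges whenever it starts above $1+2/\epsilon$.

\paragraph*{Explicit Constants for the Bures--Wasserstein Kernel.}
The particle algorithm with $K_3$ performed best in the simulations of \citet{liu2023}. Its dependence on the dimension can be made explicit.

\begin{theorem}[Dimension dependence]\label{thm:bw}
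Let $\alpha I\preceq\nabla^2V\preceq\beta I$ with $\alpha>0$, and put $\sigma^2=\max\{\|\Sigma_0\|,1/\alpha\}$. For \eqref{S} with $K_3$ and arbitrary points $z_1,\dots,z_N$ with nonsingular sample covariance,
\[
\sup_{t\ge0}\W(\zeta_N^{(t)},\rho_t)\le\Bigl(1+\frac{2\beta}{\alpha}\Bigr)\sigma\,\W(\gamma_N,\gamma).
\]
If the $z_i$ are independent with law $\gamma$ and $N\ge\max\{d+1,d^2\log N\}$, then, with a universal constant $C$,
\[
\sup_{t\ge0}\E\,\W^2(\rho_{\hth_t},\rho_t)\le C\,\frac{\beta^2}{\alpha^2}\,\sigma^2\,\frac{d^2\log N}{N}.
\]
\end{theorem}

For $\Sigma_0=I$ the last error is already of order $d^2/N$ at $t=0$. So the dependence on $d$ and $N$ is optimal up to the logarithm.

\section{Beyond Log-Concave Targets}\label{sec:gen}

Now $V$ is only required to satisfy Assumption~\ref{ass}. The relevant object is the critical point $\theta_\infty=\lim_t\theta_t$. Put
\[
\mathcal E_N=\E\Bigl[1\wedge\sup_{t\ge0}\W^2(\zeta_N^{(t)},\rho_t)\Bigr],\qquad
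\mathcal D_N=\E\Bigl[1\wedge\sup_{t\ge0}|\hth_t-\theta_t|^2\Bigr].
\]

\begin{theorem}[General targets]\label{thm:gen}
The following hold for each of $K_1$--$K_4$.
\begin{enumerate}[noitemsep,label=\textup{(\roman*)}]
\item If $\nabla^2F(\theta_\infty)\succ0$, then $\mathcal E_N\le Cr_d(N)$ and $\mathcal D_N\le C/N$ for both systems.
\item If $\theta_\infty$ is a strict local minimizer of $F$, then $\mathcal E_N\le C(\log N)^{-a}$ for both systems and some $a>0$.
\item For every target and Lebesgue-almost every $\theta_0$, system \eqref{G} satisfies $\mathcal E_N\to0$.
\item For almost every $(b,S)\in\R^d\times\Sym^+(d)$, the potential $V(x)+b^\top x+x^\top Sx$ satisfies the hypothesis of \textup{(i)} for all $\theta_0$ in an open set of full measure.
\end{enumerate}
\end{theorem}

For SVGD the hypothesis of (i) is also necessary.

\begin{theorem}[Characterization of the parametric rate]\label{thm:conv}
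Consider \eqref{S}. If the kernel is $K_1$, assume that no nonzero affine vector field has a flow that preserves $\rho^*$. Then $\mathcal D_N=O(1/N)$ if and only if $\nabla^2F(\theta_\infty)\succ0$. If this condition fails, then even
\[
N\sup_{t\ge0}\E\bigl[1\wedge|\hth_t-\theta_t|^2\bigr]\longrightarrow\infty .
\]
\end{theorem}

The last theorem shows that the conjecture is false for general targets and initializers, and that the rate in Theorem~\ref{thm:gen}(ii) cannot be made polynomial. Up to additive constants, both potentials satisfy Assumption B.1 of \citet{liu2023}.

\begin{theorem}[Counterexamples]\label{thm:ex}
For each of $K_1$--$K_4$ and both systems, the following hold for all large $N$ and suitable deterministic times $t_N$.
\begin{enumerate}[noitemsep,label=\textup{(\roman*)}]
\item If $d=1$, $V(x)=x^4+x^3-\frac{11}2x^2-3x$ and $\rho_0=\cN(0,1)$, then $\Prob\bigl(\W(\zeta_N^{(t_N)},\rho_{t_N})\ge c\bigr)\ge c$.
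\item For $d=2$ there are a real analytic $V$ and an initializer such that $\theta_t$ converges to the unique global minimizer of $F$, and yet $\Prob\bigl(\W(\zeta_N^{(t_N)},\rho_{t_N})\ge c(\log N)^{-3}\bigr)\ge c$.
\end{enumerate}
\end{theorem}

\section{Discussion}

\paragraph*{Other Related Works.}
The affine form of the particle flow and its empirical free energy appear in \citet{galy2021}. Convexity of $F$ in location and scale coordinates is known from \citet{challis2013} and \citet{domke2020}, and \citet{stein2025} linearize bilinear SVGD at Gaussian targets. The proof of Theorem~\ref{thm:bw} perturbs the contraction property of the Bures--Wasserstein flow \citep{lambert2022}. Optimizing $F$ with a fixed set of Gaussian draws is a sample average approximation, as studied by \citet{giordano2023} and \citet{burroni2023}.

Deriving time-uniform mean-field estimates from linear stability is an established idea; see \citet{delarue2025} for diffusions. Theorem~\ref{thm:gen}(ii) combines the stability of minimizers of analytic functions \citep{absil2006} with a cutoff at a time of order $\log N$, in the spirit of \citet{glasgow2026} and \citet{bbk2026}. For SVGD with other kernels or with added noise, see \citet{banerjee2025}, \citet{teolis2026} and \citet{banerjeekim2026}.

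\paragraph*{Remaining Questions.}
Outside Theorem~\ref{thm:bw} our constants are not explicit. We do not know whether, for every target, system \eqref{G} attains the rate $r_d(N)$ from almost every initializer. We also do not know whether the symmetry hypothesis for $K_1$ in Theorem~\ref{thm:conv} is needed. The variant of the algorithm that averages Hessians of $V$ is not treated here.

\section{Conclusion}

For log-concave targets, the particles of Gaussian--SVGD approximate their mean-field limit at all times at the rate of an independent sample, and the limit converges linearly. For general targets the same particle rates hold when the flow approaches a nondegenerate local minimizer. Without nondegeneracy the uniform convergence can be logarithmically slow, and at a saddle point it can fail.

\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem[Absil and Kurdyka(2006)]{absil2006} P.-A. Absil and K. Kurdyka. On the stable equilibrium points of gradient systems. \emph{Systems Control Lett.}, 55, 2006.
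\bibitem[Aubin and Cellina(1984)]{aubin1984} J.-P. Aubin and A. Cellina. \emph{Differential Inclusions}. Springer, 1984.
\bibitem[Balasubramanian et~al.(2026)]{bbk2026} K. Balasubramanian, S. Banerjee, and A. Korba. Uniform-in-time propagation-of-chaos for Stein variational gradient descent. arXiv:2607.00149, 2026.
\bibitem[Banerjee et~al.(2025)]{banerjee2025} S. Banerjee, K. Balasubramanian, and P. Ghosal. Improved finite-particle convergence rates for Stein variational gradient descent. \emph{ICLR}, 2025.
\bibitem[Banerjee and Kim(2026)]{banerjeekim2026} S. Banerjee and D. Kim. Quantitative target convergence and uniform-in-time propagation of chaos for Langevin-regularized SVGD. arXiv:2608.28827, 2026.
\bibitem[Bobkov and Ledoux(2019)]{bobkov2019} S. Bobkov and M. Ledoux. One-dimensional empirical measures, order statistics, and Kantorovich transport distances. \emph{Mem. Amer. Math. Soc.}, 261, 2019.
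\bibitem[Burroni et~al.(2023)]{burroni2023} J. Burroni, J. Domke, and D. Sheldon. Sample average approximation for black-box VI. arXiv:2304.06803, 2023.
\bibitem[Caglioti and Pieroni(2023)]{caglioti2023} E. Caglioti and F. Pieroni. Random matching in 2D with exponent 2 for Gaussian densities. arXiv:2302.02602, 2023.
\bibitem[Challis and Barber(2013)]{challis2013} E. Challis and D. Barber. Gaussian Kullback--Leibler approximate inference. \emph{J. Mach. Learn. Res.}, 14, 2013.
\bibitem[Chen et~al.(2023)]{chen2023} Y. Chen, D. Z. Huang, J. Huang, S. Reich, and A. M. Stuart. Gradient flows for sampling: mean-field models, Gaussian approximations and affine invariance. arXiv:2302.11024, 2023.
\bibitem[Delarue and Tse(2025)]{delarue2025} F. Delarue and A. Tse. Uniform in time weak propagation of chaos on the torus. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 2025.
\bibitem[Diao et~al.(2023)]{diao2023} M. Diao, K. Balasubramanian, S. Chewi, and A. Salim. Forward-backward Gaussian variational inference via JKO in the Bures--Wasserstein space. \emph{ICML}, 2023.
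\bibitem[Domke(2020)]{domke2020} J. Domke. Provable smoothness guarantees for black-box variational inference. \emph{ICML}, 2020.
\bibitem[Galy-Fajou et~al.(2021)]{galy2021} T. Galy-Fajou, V. Perrone, and M. Opper. Flexible and efficient inference with particles for the variational Gaussian approximation. \emph{Entropy}, 23, 2021.
\bibitem[Gelbrich(1990)]{gelbrich1990} M. Gelbrich. On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces. \emph{Math. Nachr.}, 147, 1990.
\bibitem[Giordano et~al.(2023)]{giordano2023} R. Giordano, M. Ingram, and T. Broderick. Black box variational inference with a deterministic objective: faster, more accurate, and even more black box. arXiv:2304.05527, 2023.
\bibitem[Glasgow and Bruna(2026)]{glasgow2026} M. Glasgow and J. Bruna. Uniform-in-time weak propagation-of-chaos in shallow neural networks. arXiv:2605.22010, 2026.
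\bibitem[Lambert et~al.(2022)]{lambert2022} M. Lambert, S. Chewi, F. Bach, S. Bonnabel, and P. Rigollet. Variational inference via Wasserstein gradient flows. \emph{NeurIPS}, 2022.
\bibitem[Ledoux and Zhu(2021)]{ledoux2021} M. Ledoux and J.-X. Zhu. On optimal matching of Gaussian samples III. \emph{Probab. Math. Statist.}, 41, 2021.
\bibitem[Liu and Wang(2016)]{liuwang2016} Q. Liu and D. Wang. Stein variational gradient descent: a general purpose Bayesian inference algorithm. \emph{NeurIPS}, 2016.
\bibitem[Liu and Wang(2018)]{liuwang2018} Q. Liu and D. Wang. Stein variational gradient descent as moment matching. \emph{NeurIPS}, 2018.
\bibitem[Liu et~al.(2023)]{liu2023} T. Liu, P. Ghosal, K. Balasubramanian, and N. S. Pillai. Towards understanding the dynamics of Gaussian--Stein variational gradient descent. \emph{NeurIPS}, 2023. We follow the numbering of arXiv:2305.14076.
\bibitem[{\L}ojasiewicz(1965)]{loj1965} S. {\L}ojasiewicz. \emph{Ensembles semi-analytiques}. IHES lecture notes, 1965.
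\bibitem[Lu et~al.(2019)]{lu2019} J. Lu, Y. Lu, and J. Nolen. Scaling limit of the Stein variational gradient descent: the mean field regime. \emph{SIAM J. Math. Anal.}, 51, 2019.
\bibitem[Pisier(1986)]{pisier1986} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Lecture Notes in Math.} 1206. Springer, 1986.
\bibitem[Shi and Mackey(2023)]{shi2023} J. Shi and L. Mackey. A finite-particle convergence rate for Stein variational gradient descent. \emph{NeurIPS}, 2023.
\bibitem[Stein and Li(2025)]{stein2025} V. Stein and W. Li. Towards understanding accelerated Stein variational gradient flow: analysis of generalized bilinear kernels for Gaussian target distributions. arXiv:2509.04008, 2025.
\bibitem[Teolis and de~Hoop(2026)]{teolis2026} T. Teolis and M. V. de Hoop. Target-adapted Green--Bessel SVGD: uniform-in-time propagation of chaos and last-iterate consistency. arXiv:2609.08122, 2026.
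\bibitem[van~der Vaart and Wellner(1996)]{vdv1996} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.
\bibitem[Vershynin(2018)]{vershynin2018} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\appendix

\section{Details on the Gaussian--Stein Metric}\label{app:metric}

We recall the gradient structure from \citet{liu2023} in a form that covers all four kernels. For an affine field $w(x)=B(x-x_\circ)+b$ define the Hilbert norm $|w|_\theta^2=\tr(BP^{-1}B^\top)+|b|^2$. With $\zeta,g,s$ as in \eqref{eq:vel}, expanding the right side of \eqref{eq:vel} gives
\begin{equation}\label{eq:riesz}
\langle v[\theta,s],w\rangle_\theta=-\int(g^\top w-\nabla\cdot w)\dif\zeta .
\end{equation}
Differentiating $F$ along the images of $\rho_\theta$ under $\mathrm{id}+\epsilon w$ gives
\begin{equation}\label{eq:var}
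\int(\nabla V^\top w-\nabla\cdot w)\dif\rho_\theta=\nabla F(\theta)\cdot\pi_\theta w .
\end{equation}
Hence $v[\theta,s(\theta)]=-\pi_\theta^*\nabla F(\theta)$ and
\[
f=-\cM\nabla F,\qquad \cM(\theta):=\pi_\theta\pi_\theta^* .
\]
The map $\pi_\theta$ is onto, so $\cM$ is positive definite. It is analytic in $\theta$, and
\begin{equation}\label{eq:quot}
\xi\cdot\cM(\theta)^{-1}\xi=\min\{|w|_\theta^2:\pi_\theta w=\xi\}.
\end{equation}
At a critical point $\theta_\infty$ we have $Df=-\cM\nabla^2F$. This operator is self-adjoint for the norm $|\xi|_*^2:=\xi\cdot\cM(\theta_\infty)^{-1}\xi$, with quadratic form $-\nabla^2F(\theta_\infty)$.

We use two inequalities of \citet{loj1965}. If $u$ is real analytic and $u(\bar\theta)=0$, then near $\bar\theta$,
\begin{equation}\label{eq:loj}
|\nabla u|\ge c|u|^{\vartheta},\qquad |u|\ge c\operatorname{dist}(\cdot,\{u=0\})^{m},\qquad\text{for some }\vartheta\in(\tfrac12,1),\ m\ge1.
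\end{equation}

\begin{lemma}\label{lem:loj}
The functions $F$ and $s$ are real analytic on $\Theta$, and $F$ has compact sublevel sets. Every solution of \eqref{eq:mf} is global and converges to a critical point $\theta_\infty$. Moreover $\int_0^\infty|\nabla F(\theta_t)|\dif t<\infty$, and $|\theta_t-\theta_\infty|\le C(1+t)^{-a}$ for some $a>0$.
\end{lemma}

\begin{proof}
A convex function bounded by $M$ on a ball of radius $R+1$ is $2M$-Lipschitz on the concentric ball of radius $R$. So $V$ and $\nabla V$ are bounded by $e^{o(|x|^2)}$, and their Gaussian integrals extend holomorphically in $\theta$. The sublevel sets of $\KL(\,\cdot\parallel\rho^*)$ are weakly compact and consist of absolutely continuous measures. A weak limit of Gaussians is Gaussian, and the parameters converge. Hence the sublevel sets of $F$ are compact in $\Theta$, and the flow is global.

The set of limit points of the trajectory is compact, and $F$ equals $F_\infty=\lim_t F(\theta_t)$ on it. By compactness, the first inequality of \eqref{eq:loj} holds for $F-F_\infty$ in a neighborhood of this set. Put $u_t=F(\theta_t)-F_\infty$, which is positive unless the solution is constant. For large $t$,
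\[
\dot u_t\le-cu_t^{2\vartheta},\qquad -\frac{\dif}{\dif t}u_t^{1-\vartheta}\ge c|\nabla F(\theta_t)|\ge c'|\dot\theta_t| .
\]
Integrating both inequalities gives the remaining claims.
\end{proof}

\section{Approximate Closure of the Moment Equations}\label{app:closure}

Let $\cA$ be a compact set of invertible affine maps $T(z)=Az+b$. Let $\cF$ consist of the entries of all functions
\begin{equation}\label{eq:k}
k(z)=g(z)\,(1,T(z)^\top),\qquad T\in\cA,\quad g\text{ measurable},\quad g(z)\in\partial V(T(z)).
\end{equation}
Note that $k=h\circ T$ almost everywhere. Let $\bar z$ and $\hC$ be the mean and covariance of $\gamma_N$. Let $\Pi$ be the orthogonal projection in $L^2(\gamma)$ onto the polynomials of degree at most two. Put
\[
\Delta_N=\sup_{k\in\cF}|(\gamma_N-\gamma)k|+|\bar z|+|\hC-I|,\qquad
\Delta_N^\perp=\sup_{k\in\cF}|(\gamma_N-\gamma)(k-\Pi k)|.
\]
The suprema are measurable because $\partial V$ is locally bounded and has a closed graph.

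\begin{lemma}\label{lem:emp}
The class $\cF$ is $\gamma$-Donsker, and $\E\Delta_N^p\le C_pN^{-p/2}$ for every $p\ge1$. Moreover $\|h\circ T-h\circ T'\|_{L^2(\gamma)}\le C|T-T'|^{1/8}$ for $T,T'\in\cA$.
\end{lemma}

\begin{proof}
Let $H\ge1$ denote functions of size $e^{o(|z|^2)}$ that depend only on $V$ and $\cA$. They lie in every $L^p(\gamma)$, and $\cF$ has such an envelope. Let $|T'-T|\le r^2\le1$, $x=T(z)$, $x'=T'(z)$ and $g\in\partial V(x')$. Semiconvexity gives $V(x'\pm re_j)\ge V(x')\pm rg_j-r^2H(z)$ for the $j$th coordinate $g_j$ of $g$. Since $|x-x'|\le r^2(1+|z|)$, the local Lipschitz bound on $V$ yields
\[
\frac{V(x)-V(x-re_j)}r-rH(z)\le g_j\le\frac{V(x+re_j)-V(x)}r+rH(z).
\]
The two bounds do not depend on $T'$ or $g$. Their difference $\omega$ satisfies $0\le\omega\le H$. Also $\gamma\omega\le Cr$, because $b\mapsto\int V(Az+b)\dif\gamma$ has bounded second derivatives on compact sets of invertible maps. Thus, for a fixed entry of \eqref{eq:k}, all functions with $|T'-T|\le r^2$ lie in a single bracket of width at most $H(\omega+r^2)$. By Cauchy--Schwarz,
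\[
\gamma(H^2\omega^2)\le(\gamma\omega)^{1/2}(\gamma H^7)^{1/2}\le Cr^{1/2}.
\]
So the bracket has $L^2(\gamma)$ size at most $Cr^{1/4}$. This proves the last claim, and shows that $\cF$ is covered by $C\delta^{-C}$ brackets of size $\delta\le1$.

A class with polynomial bracketing numbers and an envelope in every $L^p$ is Donsker, and all moments of $\sqrt N\sup_{\cF}|(\gamma_N-\gamma)k|$ are bounded in $N$ \citep[Theorems 2.5.6, 2.14.2 and 2.14.5]{vdv1996}. The same moment bounds for $\bar z$ and $\hC-I$ are standard.
\end{proof}

\begin{lemma}\label{lem:close}
For each compact $\cK\subset\Theta$ there is a set $\cA$ as above with the following property. Suppose that $\Delta_N\le1/2$, that $x_i=T(z_i)$ for an affine map $T$, and that the empirical measure $\zeta_N$ of the $x_i$ has moments $\hth\in\cK$. Then $T\in\cA$ and
\begin{equation}\label{eq:wcomp}
c\,\W(\gamma_N,\gamma)-C\Delta_N\le\W(\zeta_N,\rho_{\hth})\le C\,\W(\gamma_N,\gamma)+C\Delta_N .
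\end{equation}
Let $g_i\in\partial V(x_i)$, let $\widehat s=\frac1N\sum_ig_i(1,x_i^\top)$, and let $k$ be as in \eqref{eq:k} with $g(z_i)=g_i$. Then
\begin{equation}\label{eq:close}
\widehat s-s(\hth)=(\gamma_N-\gamma)(k-\Pi k)+O(\Delta_N^2)=O(\Delta_N).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cA$ be the set of $T$ such that $(Az'+b,AC'A^\top)\in\cK$ for some $|z'|\le1/2$ and some symmetric $C'$ with $|C'-I|\le1/2$. This is a compact set of invertible maps. It contains the given $T$, since $\hth=(A\bar z+b,A\hC A^\top)$.

Put $\widehat\gamma=\cN(\bar z,\hC)$. Then $\zeta_N$ and $\rho_{\hth}$ are the images of $\gamma_N$ and $\widehat\gamma$ under $T$. The maps in $\cA$ are uniformly bi-Lipschitz and $\W(\widehat\gamma,\gamma)\le C\Delta_N$. This gives \eqref{eq:wcomp}.

The measures $\gamma_N$ and $\widehat\gamma$ agree on polynomials of degree at most two, so
\[
\widehat s-s(\hth)=(\gamma_N-\widehat\gamma)k=(\gamma_N-\widehat\gamma)(k-\Pi k).
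\]
The first derivatives of $(z',C')\mapsto\cN(z',C')(k-\Pi k)$ at $(0,I)$ are $\gamma$-integrals of $k-\Pi k$ against polynomials of degree at most two, so they vanish. The envelope bounds the second derivatives uniformly. Hence $(\widehat\gamma-\gamma)(k-\Pi k)=O(\Delta_N^2)$. Finally, $\Pi k$ has bounded coefficients, so $(\gamma_N-\gamma)\Pi k=O(\Delta_N)$.
\end{proof}

From now on $\cK\subset\Theta$ is a compact neighborhood of $\{\theta_t:0\le t\le\infty\}$, and $\cA$ is given by Lemma~\ref{lem:close}. The velocity fields are affine, so $x_i(t)=\widehat T_t(z_i)$ with $\widehat T_t$ affine. Suppose $\Delta_N\le1/2$. For both systems, as long as $\hth_t\in\cK$,
\begin{equation}\label{eq:pert}
\frac{\dif}{\dif t}\hth_t=f(\hth_t)+e_t,\qquad |e_t|\le C(\Delta_N^\perp+\Delta_N^2)\le C'\Delta_N,\qquad |\hth_0-\theta_0|\le C\Delta_N .
\end{equation}
For \eqref{G} we have $e_t=0$. By Gr\"onwall's inequality there is $L>0$ such that
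\begin{equation}\label{eq:gron}
|\hth_t-\theta_t|\le Ce^{Lt}\Delta_N
\end{equation}
as long as the right side is below a small constant.

\begin{lemma}\label{lem:stab}
Suppose $\nabla^2F(\theta_\infty)\succ0$. There is $\delta>0$ such that on the event $\Omega_N=\{\Delta_N\le\delta\}$ both systems exist for all time and satisfy, for all $t\ge0$,
\[
|\hth_t-\theta_t|\le C\Delta_N,\qquad
c\,\W(\gamma_N,\gamma)-C\Delta_N\le\W(\zeta_N^{(t)},\rho_t)\le C\,\W(\gamma_N,\gamma)+C\Delta_N .
\]
Moreover $\Prob(\Omega_N^c)\le C_pN^{-p}$ for every $p$.
\end{lemma}

\begin{proof}
We work in the norm $|\cdot|_*$. Let $\lambda>0$ be the smallest eigenvalue of $-Df(\theta_\infty)$. Choose $r>0$ such that $\cK$ contains the $3r$-neighborhood of the trajectory and
\[
\langle Df(\theta)\xi,\xi\rangle_*\le-\tfrac\lambda2|\xi|_*^2\qquad\text{whenever }|\theta-\theta_\infty|_*\le2r .
\]
Choose $t_0$ with $|\theta_t-\theta_\infty|_*\le r/2$ for $t\ge t_0$. Put $y_t=|\hth_t-\theta_t|_*$. While $y_t\le r$, \eqref{eq:pert} gives, almost everywhere,
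\[
\dot y_t\le Cy_t+C\Delta_N\quad(t\le t_0),\qquad \dot y_t\le-\tfrac\lambda2y_t+C\Delta_N\quad(t\ge t_0).
\]
So $y_t\le C_1\Delta_N$ until $y_t$ first reaches $r$. If $\delta\le1/2$ and $C_1\delta<r$, this never happens. The Wasserstein bounds follow from \eqref{eq:wcomp} and \eqref{eq:bures}. The last claim follows from Lemma~\ref{lem:emp} and Markov's inequality.
\end{proof}

\section{Proofs for Section~\ref{sec:lc}}

\begin{proof}[Proof of Theorem~\ref{thm:mf}]
By Lemma~\ref{lem:loj} a global minimizer $\theta^*$ exists. In this proof write $\Sigma=\Sigma^*$. The map
\[
(u,S)\mapsto\bigl(\mu^*+u,\ \Sigma^{1/2}(I+S)^2\Sigma^{1/2}\bigr),\qquad S=S^\top\succ-I,
\]
is a global chart of $\Theta$. In this chart
\[
F=\int V\bigl(\mu^*+u+\Sigma^{1/2}(I+S)z\bigr)\gamma(\dif z)-\log\det(I+S)+\text{const}.
\]
Both terms are convex. The Hessian at the origin is $Q(u,S)+|S|^2$, where $Q\ge0$ is the Hessian of the first term. Since $v[\theta^*,s(\theta^*)]=0$, \eqref{eq:vel} gives $\int\nabla V\dif\rho_{\theta^*}=0$ and $\int\nabla V(x)(x-\mu^*)^\top\dif\rho_{\theta^*}=I$. Differentiating the Gaussian density in its mean, we get
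\[
Q(u,0)=u^\top\Bigl(\int\nabla V(x)(x-\mu^*)^\top\dif\rho_{\theta^*}\Bigr)\Sigma^{-1}u=u^\top\Sigma^{-1}u .
\]
Hence the Hessian is positive definite. By convexity there is no other critical point, so $\theta_t\to\theta^*$.

Near $\theta^*$, the distance $y_t=|\theta_t-\theta^*|_*$ satisfies $\dot y_t\le(-\lambda_*+Cy_t)y_t$. This first gives $\int_0^\infty y_t\dif t<\infty$, and then $y_t\le Ce^{-\lambda_*t}$. For sharpness, start at $\theta^*+\delta\xi$, where $\xi$ is a unit eigenvector for $\lambda_*$ and $\delta$ is small. Then $y_t\le2\delta e^{-\lambda_*t}$, and so
\[
e^{\lambda_*t}\langle\theta_t-\theta^*,\xi\rangle_*\ge\delta-C\int_0^\infty e^{\lambda_*t}y_t^2\dif t\ge\delta-C'\delta^2>0 .
\]

Now let $V$ be $\alpha$-strongly convex. The Hessian is then at least
\[
\alpha|u|^2+\alpha|\Sigma^{1/2}S|^2+|S|^2 .
\]
The direction $(u,S)$ corresponds to the tangent vector $\xi=(u,2\Sigma^{1/2}S\Sigma^{1/2})$. In an eigenbasis of $\Sigma$, with eigenvalues $\sigma_i$, put $B_{ij}=2\sqrt{\sigma_i\sigma_j}\,S_{ij}/(\sigma_i+\sigma_j)$ and $w(x)=B(x-\mu^*)+u$. Then $\pi_{\theta^*}w=\xi$ and $|B_{ij}|\le|S_{ij}|$. For $K_2$--$K_4$, \eqref{eq:quot} gives
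\[
|\xi|_*^2\le|u|^2+(1-\nu)|\Sigma^{1/2}S|^2+\nu|S|^2 .
\]
For $K_1$, \eqref{eq:quot} and Cauchy--Schwarz give
\[
|\xi|_*^2\le|S|^2+(|u|+|\mu^*||S|)^2\le(1+\alpha^{-1}+|\mu^*|^2)(\alpha|u|^2+|S|^2).
\]
Since $\lambda_*$ is the minimum of the Hessian over $|\xi|_*=1$, both lower bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:mf}, Lemma~\ref{lem:stab} applies. With Lemma~\ref{lem:emp} and \eqref{eq:iid}, it bounds the contribution of $\Omega_N$ to \eqref{eq:main} as required. On $\Omega_N^c$ a crude bound suffices. Since $V$ is convex and $e^{-V}$ is integrable, $V(x)\ge c|x|-C$.

For \eqref{S}, put $\mathcal H_t=\frac1N\sum_iV(x_i(t))-\frac12\log\det\widehat\Sigma_t$. For almost every $t$, the chain rule for convex functions gives $\frac{\dif}{\dif t}V(x_i)=g^\top\dot x_i$ for every $g\in\partial V(x_i)$. Also $\frac{\dif}{\dif t}\frac12\log\det\widehat\Sigma_t=\nabla\cdot v$, where $v$ is the velocity field. So \eqref{eq:riesz} gives $\dot{\mathcal H}_t=-|v|_{\hth_t}^2\le0$. With $M_t=\max_i|x_i(t)|$ we have $\det\widehat\Sigma_t\le M_t^{2d}$, and therefore
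\[
\mathcal H_0\ge\mathcal H_t\ge cM_t/N-C-d\log M_t .
\]
It follows that $M_t\le CN(N+|\mathcal H_0|)$. In addition $\log\det\widehat\Sigma_t\ge-2\mathcal H_0-C$. Thus $\hth_t$ stays in a compact set and the solution is global.

For \eqref{G}, the moments $\hth_t$ solve \eqref{eq:mf}. So the solution is global and $F(\hth_t)\le F(\hth_0)$. With $m^2=|\mu|^2+\tr\Sigma$ we have $F(\theta)\ge cm-C-d\log m$. Hence $(|\widehat\mu_t|^2+\tr\widehat\Sigma_t)^{1/2}\le C(1+F(\hth_0))$.

The variable $\det(N\hC)$ has the law of a product of independent $\chi^2_{N-1},\dots,\chi^2_{N-d}$ variables. So all moments of $\log\det\hC$ are bounded uniformly in $N\ge d+1$. The same then holds for $\mathcal H_0$, and for $F(\hth_0)$ when $V$ grows polynomially. In both cases the two suprema in \eqref{eq:main} have $L^2$ norm at most $CN^8$. By Cauchy--Schwarz and $\Prob(\Omega_N^c)\le CN^{-18}$, the contribution of $\Omega_N^c$ is $O(1/N)$. This proves \eqref{eq:main}.

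For the converse, Lemma~\ref{lem:stab} gives
\[
\E\,\W^2(\gamma_N,\gamma)\le C\,\E\inf_t\W^2(\zeta_N^{(t)},\rho_t)+C\,\E\Delta_N^2+\E\bigl[\W^2(\gamma_N,\gamma)\mathbf 1_{\Omega_N^c}\bigr].
\]
The last two terms are $O(1/N)$, while $Nr_d(N)\to\infty$. Now apply \eqref{eq:iid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
A step with a field $v$ of linear part $B$ changes the moments by $\epsilon\pi_\theta v+\epsilon^2(0,B\Sigma B^\top)$. Hence $\theta^\epsilon_{n+1}=\phi_\epsilon(\theta_n^\epsilon)$, where $\phi_\epsilon=\mathrm{id}+\epsilon f+\epsilon^2f_2$ and $f_2$ is analytic. Since $B=0$ at $\theta^*$, both $f_2$ and $Df_2$ vanish there. By Lemma~\ref{lem:close}, $\hth_{n+1}=\phi_\epsilon(\hth_n)+O(\epsilon\Delta_N)$ if $\hth_n\in\cK$ and $\Delta_N\le1/2$.

Take $r,t_0$ from the proof of Lemma~\ref{lem:stab}, and let $n_0=\lceil t_0/\epsilon\rceil$. For small $\epsilon$, the operator norm of $D\phi_\epsilon$ for $|\cdot|_*$ is at most $1+C\epsilon$ on $\cK$, and at most $1-\epsilon\lambda_*/4$ on $\{|\theta-\theta^*|_*\le2r\}$. The error bound for Euler's method gives $|\theta_n^\epsilon-\theta_{n\epsilon}|_*\le C\epsilon\le r/2$ for $n\le n_0$. Therefore $u_n=|\theta^\epsilon_n-\theta^*|_*$ is at most $r(1-\epsilon\lambda_*/4)^{n-n_0}$ for $n\ge n_0$. In particular $\sum_n\epsilon u_n\le C$. Taylor's formula at $\theta^*$ gives $u_{n+1}\le(1-\epsilon\lambda_*+C\epsilon u_n)u_n$ for $n\ge n_0$. Hence $u_n\le C(1-\epsilon\lambda_*)^n$.

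While $y_n=|\hth_n-\theta_n^\epsilon|_*\le r$, we have
\[
y_{n+1}\le(1+C\epsilon)y_n+C\epsilon\Delta_N\quad(n<n_0),\qquad
y_{n+1}\le(1-\epsilon\lambda_*/4)y_n+C\epsilon\Delta_N\quad(n\ge n_0).
\]
By induction, $y_n\le C\Delta_N$ for all $n$ if $\Delta_N\le\delta$, with $C$ and $\delta$ independent of $\epsilon$. Conclude with \eqref{eq:wcomp}, \eqref{eq:iid} and Lemma~\ref{lem:emp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
Constants in this proof are universal. The energy bound in the proof of Theorem~\ref{thm:main} shows that the solution is global. Let $\tg$ be the empirical measure of the points $\widetilde z_i=\hC^{-1/2}(z_i-\bar z)$. It has mean zero and covariance $I$. Put
\[
\tau^2=\frac1N\sum_i|z_i-\widetilde z_i|^2=|\bar z|^2+|\hC^{1/2}-I|^2=\W^2(\cN(\bar z,\hC),\gamma).
\]
Gelbrich's inequality gives $\tau\le\W(\gamma_N,\gamma)$, so $\W(\tg,\gamma)\le2\W(\gamma_N,\gamma)$.

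\textbf{Step I.} We derive a contraction estimate. Write $x_i(t)=A_t\widetilde z_i+\widehat\mu_t$, so that $\widehat\Sigma_t=A_tA_t^\top$. For a measure $\zeta$ put $U_\zeta(A,b)=\int V(Az+b)\zeta(\dif z)$. For $K_3$, \eqref{eq:vel} gives
\[
\frac{\dif}{\dif t}(A_t,\widehat\mu_t)=-\nabla U_{\tg}(A_t,\widehat\mu_t)+(A_t^{-\top},0).
\]
Likewise $\Sigma_t=A_t'A_t'^\top$, where $(A_t'O,\mu_t)$ solves the same equation with $U_\gamma$ for every fixed $O\in O(d)$. We have $\dot\Sigma_t=2I-\Gamma_t\Sigma_t-\Sigma_t\Gamma_t$ with $\Gamma_t=\int\nabla^2V\dif\rho_t\succeq\alpha I$. Testing with a top eigenvector shows that $\|\Sigma_t\|\le\sigma^2$.

Let $D_t=\W(\rho_{\hth_t},\rho_t)$. Fix $t$, put $A=A_t$, and let $A'=A_t'O$ be optimal in \eqref{eq:bures}. The matrix $A^{-1}A'=(A^\top A)^{-1}A^\top A'$ has positive eigenvalues. Therefore
\[
\langle A^{-\top}-A'^{-\top},A-A'\rangle=2d-\tr(A^{-1}A')-\tr(A'^{-1}A)\le0 .
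\]
Also $U_{\tg}$ is $\alpha$-strongly convex. Freezing $O$, we see that the upper right derivative of $D_t^2$ is at most
\[
-2\alpha D_t^2+2D_t\sup_O|\nabla(U_{\tg}-U_\gamma)(A_t'O,\mu_t)|.
\]
For a $1$-Lipschitz $g:\R^d\to\R^d$ with $\gamma g=0$, define
\[
\varepsilon(g,\zeta)=\sup_{O\in O(d)}\bigl|(\zeta-\gamma)[g(Oz)(z^\top,1)]\bigr|.
\]
The map $z\mapsto\nabla V(A_t'z+\mu_t)-\frac{\alpha+\beta}2A_t'z$ is a constant plus $\frac{\beta-\alpha}2\sigma g_t$ for such a function $g_t$, which does not depend on the sample. Affine parts of $\nabla V$ do not contribute to $\nabla(U_{\tg}-U_\gamma)$. Since $D_0\le\sigma\tau$, we obtain
\begin{equation}\label{eq:D}
D_t\le\sigma\tau+\frac{\beta-\alpha}2\,\sigma\int_0^te^{-\alpha(t-u)}\varepsilon(g_u,\tg)\dif u .
\end{equation}

\textbf{Step II.} We prove the deterministic bound. Let $(Z,Z')$ be an optimal coupling of $\tg$ and $\gamma$. With expectations over this coupling, the matrix in the definition of $\varepsilon(g,\tg)$ is
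\[
\E[(g(OZ)-g(OZ'))(Z^\top,1)]+\E[g(OZ')((Z-Z')^\top,0)].
\]
The coordinates of $(Z,1)$ are orthonormal, so by Bessel's inequality the first term has norm at most $\W(\tg,\gamma)$. The Gaussian Poincar\'e inequality gives $\operatorname{Cov}g(OZ')\preceq I$, so the same bound holds for the second term. Thus $\varepsilon(g,\tg)\le2\W(\tg,\gamma)$. Coupling $AZ+\widehat\mu_t$ with $A'Z'+\mu_t$ and using \eqref{eq:D},
\[
\W(\zeta_N^{(t)},\rho_t)\le D_t+\sigma\W(\tg,\gamma)\le\sigma\tau+\frac\beta\alpha\,\sigma\,\W(\tg,\gamma).
\]
This proves the first claim.

\textbf{Step III.} We prove the bound in expectation. We have $\E\tau^2\le Cd^2/N$. By \eqref{eq:D} and Minkowski's inequality, it suffices to show that $\E\,\varepsilon(g,\tg)^2\le Cd^2\log N/N$ for each fixed $g$.

For a $d\times(d+1)$ matrix $M$ with $|M|=1$, put $\varphi(z)=g(Oz)^\top M(z^\top,1)^\top$. Then $|\nabla\varphi|\le|M(z^\top,1)^\top|+|M^\top g(Oz)|$. Both terms are $1$-Lipschitz with $L^2(\gamma)$ norm at most one, so $\|\nabla\varphi\|_p\le C\sqrt p$ by Gaussian concentration. The inequality $\|\varphi-\gamma\varphi\|_p\le C\sqrt p\,\|\nabla\varphi\|_p$ of \citet[Theorem 2.2]{pisier1986} now shows that $\varphi-\gamma\varphi$ is subexponential with a universal constant.

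Take a $\frac12$-net of the matrices $M$ and an $N^{-2}$-net of $O(d)$ in spectral norm. There are at most $\exp(Cd^2\log N)$ pairs. Replacing $O$ by a net point costs at most $N^{-2}(\gamma_N+\gamma)(1+|z|^2)$. Since $d^2\log N\le N$, Bernstein's inequality and a union bound give $\E\,\varepsilon(g,\gamma_N)^2\le Cd^2\log N/N$.

It remains to pass from $\gamma_N$ to $\tg$. On the event $\{\|\hC-I\|\le\frac12,\ |\bar z|\le1\}$ we can write $(\widetilde z_i^\top,1)=(z_i^\top,1)(I+R)$ with $\|R\|\le C$ and $|R|\le C\tau$. By Bessel's inequality,
\[
\bigl|\tg[g(Oz)(z^\top,1)]-\gamma_N[g(Oz)(z^\top,1)](I+R)\bigr|\le\tau .
\]
Since $\|\gamma[g(Oz)(z^\top,1)]\|\le1$, it follows that $\varepsilon(g,\tg)\le C(\varepsilon(g,\gamma_N)+\tau)$ on this event. Its complement has probability at most $Cd/N$, because $\E\|\hC-I\|^2\le Cd/N$ \citep[Theorem 4.6.1]{vershynin2018}. There we use $\varepsilon(g,\tg)^2\le4\W^2(\tg,\gamma)\le8d$.
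\end{proof}

\section{Proofs for Section~\ref{sec:gen}}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
(i) Combine Lemma~\ref{lem:stab}, Lemma~\ref{lem:emp} and \eqref{eq:iid}.

(ii) Put $u=F-F(\theta_\infty)$. By \eqref{eq:loj} there is a closed ball $\mathcal U\subset\cK$ around $\theta_\infty$ on which $u\ge c|\theta-\theta_\infty|^m$ and $|\nabla F|\ge cu$. Let $N$ be large and suppose $\Delta_N\le N^{-1/4}$. This fails with probability $O(1/N)$. By \eqref{eq:gron}, $|\hth_t-\theta_t|\le CN^{-1/8}$ up to time $t_N=\log N/(8L)$. Lemma~\ref{lem:loj} then gives $\hth_{t_N}\in\mathcal U$ and $u(\hth_{t_N})\le C(\log N)^{-a}$. While $\hth_t\in\mathcal U$, \eqref{eq:pert} gives
\[
\frac{\dif}{\dif t}u(\hth_t)\le-c|\nabla F(\hth_t)|^2+CN^{-1/4}|\nabla F(\hth_t)| .
\]
This is nonpositive whenever $u(\hth_t)\ge C'N^{-1/4}$. So after $t_N$ the bound $u(\hth_t)\le C(\log N)^{-a}$ persists. It implies $|\hth_t-\theta_\infty|\le C(\log N)^{-a/m}$, so $\hth_t$ never leaves $\mathcal U$. Hence $\sup_t|\hth_t-\theta_t|\le C(\log N)^{-a/m}$. Now use \eqref{eq:wcomp} and rename the exponent.

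(iii) Let $\phi_t$ be the flow of \eqref{eq:mf}, so that $\hth_t=\phi_t(\hth_0)$. By Lemma~\ref{lem:loj} and Egorov's theorem, $\Theta$ is, up to a null set, a countable union of compact sets $\Theta_j$ on each of which $\phi_t$ converges uniformly as $t\to\infty$. On $\Theta_j$ the map $\theta\mapsto(\phi_t(\theta))_{t\ge0}$ is then continuous in the supremum norm. Almost every $\theta_0$ is a Lebesgue density point of some $\Theta_j$.

The sample mean is Gaussian and independent of the Wishart sample covariance, and $\sqrt N(\hth_0-\theta_0)$ converges in total variation to a nondegenerate Gaussian. At a density point this gives $\Prob(\hth_0\in\Theta_j)\to1$. Hence $\sup_t|\hth_t-\theta_t|\to0$ in probability, and \eqref{eq:wcomp} gives the claim.

(iv) The new potential satisfies Assumption~\ref{ass}. In the coordinates $(\mu,\Sigma+\mu\mu^\top)$ its objective differs from $F$ by an affine function with gradient $(b,S)$. By Sard's theorem, for almost every $(b,S)$ all its critical points are nondegenerate. They are then countably many hyperbolic equilibria of \eqref{eq:mf}. By the stable manifold theorem, each one whose Hessian has a negative eigenvalue attracts only a null set. The others have open basins. Every trajectory converges, so these basins have full measure.
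\end{proof}

In the remaining proofs $\Phi(t,u)$ is the propagator of the linear equation $\dot\xi=Df(\theta_t)\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Sufficiency is Theorem~\ref{thm:gen}(i). Suppose that $\nabla^2F(\theta_\infty)$ is not positive definite.

\textbf{Step I.} We compute the fluctuations at a fixed time. Let $T_0(z)=\mu_0+\Sigma_0^{1/2}z$ and $\dot T_t=v[\theta_t,s(\theta_t)]\circ T_t$. Then $T_t$ maps $\gamma$ to $\rho_t$, so $T_t\in\cA$. Let $\mathcal B(\theta)$ be the linear part of the affine map $s\mapsto\pi_\theta v[\theta,s]$. Define centered functions in $L^2(\gamma)$, with values in the tangent space of $\Theta$, by
\begin{gather*}
\psi_t=\mathcal B(\theta_t)(I-\Pi)(h\circ T_t),\qquad
Y_0(z)=\bigl(\Sigma_0^{1/2}z,\ \Sigma_0^{1/2}(zz^\top-I)\Sigma_0^{1/2}\bigr),\\
Y_t=\Phi(t,0)Y_0+\int_0^t\Phi(t,u)\psi_u\dif u .
\end{gather*}
Fix $t$. For small $\Delta_N$, \eqref{eq:gron} and \eqref{eq:close} show that the coefficients of the particle and mean-field velocities differ by $O(\Delta_N)$ on $[0,t]$. So $\sup_{u\le t}|\widehat T_u-T_u|=O(\Delta_N)$. A Donsker class is asymptotically equicontinuous in $L^2(\gamma)$. By Lemma~\ref{lem:emp} we may therefore replace $k$ in \eqref{eq:close} by $h\circ T_u$, at a cost $o_\Prob(N^{-1/2})$ that is uniform in $u\le t$. This gives
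\[
\frac{\dif}{\dif u}(\hth_u-\theta_u)=Df(\theta_u)(\hth_u-\theta_u)+\gamma_N\psi_u+o_\Prob(N^{-1/2}).
\]
Also $\hth_0-\theta_0=\gamma_NY_0+O(\Delta_N^2)$. Hence $\hth_t-\theta_t=\gamma_NY_t+o_\Prob(N^{-1/2})$. The central limit theorem and Fatou's lemma yield
\[
\liminf_{N\to\infty}N\,\E\bigl[1\wedge|\hth_t-\theta_t|^2\bigr]\ge\|Y_t\|_{L^2(\gamma)}^2 .
\]
It remains to show that $\|Y_t\|_{L^2(\gamma)}$ is unbounded in $t$.

\textbf{Step II.} Suppose the Hessian has a negative eigenvalue. We have $\Pi Y_t=\Phi(t,0)Y_0$, and $Y_0$ has a nonsingular covariance. So $\|Y_t\|_{L^2(\gamma)}\ge c\|\Phi(t,0)\|$. Split $\xi=\xi^++\xi^-$ along the positive and the nonpositive spectrum of $Df(\theta_\infty)$, and let $\lambda$ be its smallest positive eigenvalue. Along $\dot\xi=Df(\theta_t)\xi$, the quantity $q=|\xi^+|_*^2-|\xi^-|_*^2$ satisfies
\[
\dot q\ge2\lambda|\xi^+|_*^2-o(1)|\xi|_*^2\ge\lambda q
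\]
whenever $q>0$ and $t$ is large. So some solution grows exponentially, and $\|\Phi(t,0)\|\to\infty$.

\textbf{Step III.} Suppose $\nabla^2F(\theta_\infty)\xi=0$ for some $\xi\ne0$, and suppose for contradiction that $Y_t$ is bounded. Put $\eta=\cM(\theta_\infty)^{-1}\xi$ and $w=\pi_{\theta_\infty}^*\eta$. Then $\pi_{\theta_\infty}w=\xi$, so $w\ne0$, and $\eta^\top Df(\theta_\infty)=0$. By \eqref{eq:riesz}, $\eta\cdot\mathcal B(\theta_\infty)h=-\nabla V^\top w$. Since $\int_0^\infty|\nabla F(\theta_t)|\dif t<\infty$, the maps $T_t$ converge to some $T_\infty\in\cA$. By the continuity in Lemma~\ref{lem:emp},
\[
\frac{\dif}{\dif t}\,\eta\cdot Y_t=\eta\cdot Df(\theta_t)Y_t+\eta\cdot\psi_t\longrightarrow-(I-\Pi)\bigl[(\nabla V^\top w)\circ T_\infty\bigr]\quad\text{in }L^2(\gamma).
\]
As $Y_t$ is bounded, the limit is zero. Thus $\varphi:=\nabla V^\top w-\nabla\cdot w$ agrees almost everywhere with a polynomial of degree at most two.

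By \eqref{eq:var}, $\rho_\theta\varphi=\nabla F(\theta)\cdot\pi_\theta w$ for all $\theta$. At $\theta_\infty$ this function vanishes, and so does its gradient $\nabla^2F(\theta_\infty)\xi$. So $\varphi$ is orthogonal in $L^2(\rho_{\theta_\infty})$ to all polynomials of degree at most two. Hence $\varphi=0$ almost everywhere. This says that $\nabla\cdot(\rho^*w)=0$, so the flow of $w$ preserves $\rho^*$.

For $K_1$ this contradicts the hypothesis. For the other kernels write $\eta=(b,S)$ and $Q=\Sigma P$, evaluated at $\theta_\infty$. The matrix $Q$ is symmetric positive definite, and the definition of the adjoint gives $w(x)=2SQ(x-\mu)+b$. So $Qw=\nabla q$ for a polynomial $q$ of degree at most two. Then $w^\top\nabla q=w^\top Qw>0$ almost everywhere. The $\rho^*$-integral of $\arctan q$ therefore increases strictly under the flow of $w$, which is again a contradiction.
\end{proof}

Both counterexamples use the following version of the standard bootstrap from linear to nonlinear instability.

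\begin{lemma}\label{lem:inst}
Suppose that, for one fixed inner product, all $Df(\theta_t)$ are self-adjoint and share a unit eigenvector $\xi$ for their largest eigenvalue $a(t)\ge0$. Suppose that $J(t)=\exp\int_0^ta$ satisfies $\int_0^\infty J^{-1}<\infty$. For sufficiently small $\kappa>0$ define $t_N$ by $\int_0^{t_N}J=\kappa\sqrt N$. Then for both systems and all large $N$,
\[
\Prob\bigl(\W(\zeta_N^{(t_N)},\rho_{t_N})\ge cJ(t_N)/\sqrt N\bigr)\ge c .
\]
\end{lemma}

\begin{proof}
In the given inner product, $\|\Phi(t,u)\|\le J(t)/J(u)$ and $\Phi(t,0)\xi=J(t)\xi$. The class $\cF$ is Donsker, and every $k-\Pi k$ is orthogonal to the polynomials of degree at most two. So $\sqrt N(\hth_0-\theta_0)$ and $\sqrt N\Delta_N^\perp$ converge jointly in law to independent limits. The first limit is a nondegenerate Gaussian and the second is finite. Hence there is $M_1$ such that, for each fixed $M$, the event
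\[
|\sqrt N(\hth_0-\theta_0)-M\xi|<1,\qquad \sqrt N\Delta_N^\perp<M_1,\qquad \Delta_N\le N^{-1/4}
\]
has probability bounded below for large $N$. We work on this event.

Choose $r$ so that $\cK$ contains the $r$-neighborhood of the trajectory, and put $y_t=\sqrt N(\hth_t-\theta_t)/J(t)$. While $|\hth_t-\theta_t|\le r$, \eqref{eq:pert} gives $\sqrt N|e_t|\le C_1$, and Duhamel's formula gives
\[
|y_t-M\xi|\le1+C_1\int_0^\infty J^{-1}+\frac{C_2}{\sqrt N}\int_0^tJ(u)|y_u|^2\dif u .
\]
Here $C_1,C_2$ do not depend on $M$. Take $M=4(1+C_1\int_0^\infty J^{-1})$ and $\kappa\le1/(16C_2M)$. As long as $t\le t_N$ and $|y|\le2M$, the right side is at most $M/2$. Also $J(t_N)\le1+\kappa\sqrt N\sup a$, so $|\hth_t-\theta_t|\le2M(N^{-1/2}+\kappa\sup a)<r$ for small $\kappa$ and large $N$. By continuity both bounds hold up to $t_N$. Hence $|y_{t_N}|\ge M/2$, and Gelbrich's inequality completes the proof.
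\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
(i) The first four derivatives of $V$ have $\gamma$-means $0,1,6,24$. Since $\partial_\Sigma\rho_\theta=\frac12\partial_\mu^2\rho_\theta$, the point $\theta_0=(0,1)$ is critical, and
\[
\nabla^2F(\theta_0)=\begin{pmatrix}1&3\\3&13/2\end{pmatrix}.
\]
The determinant is negative. So $\theta_t\equiv\theta_0$, and Lemma~\ref{lem:inst} applies in the norm $|\cdot|_*$ with a constant $a>0$. It gives the claim, because $J(t_N)=1+a\kappa\sqrt N$.

(ii) On $\Theta$ use the coordinates $p,q$ and $n=(\mu,\Sigma_{12})$, where $\Sigma_{11}=1+p+q$ and $\Sigma_{22}=1+p-q$. Let $\theta^*=(0,I)$ and $\mathcal P=\{n=0\}$. We construct a target whose objective on $\mathcal P$ is close to a multiple of
\[
G=(q^2-p^4)^2+p^8\ \ge\ \max\{p^8,q^4/2\}.
\]
This function has a unique minimizer, but the line $q=0$ leading to it is a ridge.

\textbf{Step I.} We define the potential. For a polynomial $H$ in $(\Sigma_{11},\Sigma_{22})$, let $W_H(x)$ be obtained by replacing each $\Sigma_{11}^j\Sigma_{22}^l$ with $x_1^{2j}x_2^{2l}/((2j-1)!!\,(2l-1)!!)$. Then $\rho_\theta W_H=H$ on $\mathcal P$. The leading form of $G$ is a positive multiple of $(\Sigma_{11}+\Sigma_{22})^8$, so $W_G\ge c|x|^{16}-C$. For $\eta\ge0$ put
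\[
\ell_\eta(x)=\tfrac12\log\bigl[(x_1^2+\eta^2)(x_2^2+\eta^2)\bigr],\qquad
\Psi_\eta(\theta)=\rho_\theta\ell_\eta-\tfrac12\log\det\Sigma-\E\log\chi_1^2 .
\]
Under $\rho_\theta$, the variable $x_j^2/\Sigma_{jj}$ has the law $\chi^2_{1+2m}$, where $m$ is Poisson with mean $\mu_j^2/(2\Sigma_{jj})$. Moreover $\E\log\chi_l^2$ increases with $l$, and $\E\log\chi^2_3-\E\log\chi_1^2=2$. Therefore $\Psi_0=0$ on $\mathcal P$, and
\begin{equation}\label{eq:psi}
\Psi_\eta\ge\Psi_0\ge\sum_{j=1}^2\bigl(1-e^{-\mu_j^2/(2\Sigma_{jj})}\bigr)+\frac{\Sigma_{12}^2}{2\Sigma_{11}\Sigma_{22}} .
\end{equation}
By dominated convergence, $\Psi_\eta\to\Psi_0$ locally uniformly with all derivatives as $\eta\to0$. Let $G_\eta$ be the Taylor polynomial of degree $8$ of $\Psi_\eta|_{\mathcal P}$ at $\theta^*$. Its coefficients tend to zero. For a small $\delta>0$, to be fixed before $\eta$, set
\[
V_\eta=\ell_\eta+\delta W_G-W_{G_\eta},\qquad F_\eta(\theta)=\Psi_\eta(\theta)+\rho_\theta(\delta W_G-W_{G_\eta}).
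\]
For small $\eta>0$ the potential $V_\eta$ is real analytic and satisfies Assumption~\ref{ass}. Its objective is $F_\eta$ up to a constant. On $\mathcal P$ we have $F_\eta=\delta G+O(|(p,q)|^9)$, and in particular $F_\eta(\theta^*)=0$.

\textbf{Step II.} We show that $\theta^*$ is the unique global minimizer. All the functions above are invariant under sign changes of $x_1$ and of $x_2$. So their gradients in $n$ vanish on $\mathcal P$.

Fix $R>|\theta^*|$ such that $\rho_\theta W_G\ge c\,\rho_\theta(1+|x|^{16})$ for $|\theta|\ge R$. In that region $F_\eta>0$ once $\eta$ is small. On $\{|\theta|\le R\}$, \eqref{eq:psi} gives $\Psi_0\ge c|n|^2$. There we also have $\rho_\theta W_G\ge G-C|n|^2$, since $\rho_\theta W_G$ is a polynomial in $\theta$. Fix $\delta$ so small that $F_0\ge\delta G+c'|n|^2$ on this set.

As $\eta\to0$ we have $F_\eta\ge F_0-o(1)$ uniformly on $\{|\theta|\le R\}$. So for small $\eta$, $F_\eta>0$ outside any fixed small ball around $\theta^*$. Inside the ball $F_\eta-F_0\to0$ in $C^9$, and Taylor's formula gives $|F_\eta-F_0|\le o(1)(|(p,q)|^9+|n|^2)$. Hence $F_\eta\ge c(|(p,q)|^8+|n|^2)$ there. Fix such an $\eta>0$ and let $V=V_\eta$.

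\textbf{Step III.} We analyze the flow along the ridge. The potential is invariant under the group of signed permutations of $(x_1,x_2)$, and $f$ is equivariant under this group. Its fixed set is the line $\{q=0,\ n=0\}$, which is therefore invariant under the flow. The coordinates $\mu,\Sigma_{12},p,q$ span four inequivalent absolutely irreducible representations. By Schur's lemma, at points of this line $\cM$, $\nabla^2F$ and $Df$ act as scalars on each of these four orthogonal subspaces.

On the line, for small $p>0$,
\[
\partial_pF=16\delta p^7+O(p^8),\qquad \partial_p^2F=O(p^6),\qquad \partial_q^2F=-4\delta p^4+O(p^7),
\]
and $\nabla_n^2F\succeq cI$ by Step II. Also $Df=-\cM\nabla^2F+O(p^7)$. Start on the line with a small $p_0>0$. Then $-\dot p_t$ is comparable to $p_t^7$. So $p_t$ is comparable to $(1+t)^{-1/6}$, and $\theta_t\to\theta^*$.

The largest eigenvalue $a(t)$ of $Df(\theta_t)$ belongs to the $q$ direction and is comparable to $(1+t)^{-2/3}$. Thus $\log J(t)\ge ct^{1/3}-C$, and Lemma~\ref{lem:inst} applies. From $J(t_N-1)\le\kappa\sqrt N\le t_NJ(t_N)$ we get $t_N\le C(\log N)^3$ and
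\[
J(t_N)/\sqrt N\ge\kappa/t_N\ge c(\log N)^{-3}.\qedhere
\]
\end{proof}

\end{document}
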